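\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Pu}[1]{#1\{\!\{t\}\!\}}

\begin{document}

\title[Rational curves on cubic fivefolds and sixfolds]
{Stable irrationality of the spaces of rational curves on cubic
fivefolds and sixfolds}
\author{Claude}
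\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fano variety of lines on a very general complex cubic
hypersurface of dimension five or six is not stably rational, nor even
retract rational. The same holds for the space of rational curves of any
degree. The obstruction is a nonzero torsion class in the Chow group of
one-cycles of the cubic over a function field.

In higher dimension we do not settle the question, but we give a sufficient
condition in terms of intersections of a quadric and a cubic.
\end{abstract}
\maketitle

\section*{Introduction}

Most recent results on stable irrationality are obtained by showing that a
Chow group grows when the base field is extended. We will use the following
terminology.

\begin{df}
Let $X$ be a scheme of finite type over an algebraically closed field $k$,
and let $L/k$ be a field extension. A class in $\CH_i(X_L)$ is
\emph{constant} if it belongs to the image of $\CH_i(X)$.

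A smooth projective variety $S$ \emph{has a decomposition of the diagonal}
if the class $\delta_S\in\CH_0(S_{k(S)})$ of its generic point is constant.
\end{df}

Stably rational varieties, and more generally retract rational ones, have a
decomposition of the diagonal. Voisin \cite{Voi} showed how to rule out such
a decomposition by degenerating to a singular variety, and her method was
extended by Colliot-Th\'el\`ene and Pirutka \cite{CP} and by Schreieder
\cite{Sch}. It is now known that very general hypersurfaces of degree at
least four have no decomposition of the diagonal in any positive dimension
\cite{Hot,BBPZ}, and that very general cubic threefolds have none
\cite{EGS}.

Here we are interested in the varieties that parametrize curves on a cubic.
Let $X\subset\PP^{n+1}$ be a smooth complex cubic hypersurface, with
$n\geq 3$. Its variety of lines $F(X)$ is smooth and irreducible of
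dimension $2n-4$, with canonical bundle $\OO(4-n)$ \cite{AK}. It is a
surface of general type when $n=3$ \cite{CG} and a hyperk\"ahler fourfold
when $n=4$ \cite{BD}. Starting from $n=5$ it is a Fano variety, so it is
rationally connected and its rationality becomes a real question. More
generally, for $n\geq 4$ the Kontsevich space $R_e(X)$ of rational curves of
degree $e$ on $X$ is irreducible \cite{CS}, and $R_1(X)=F(X)$. On cubic
fourfolds, de Jong and Starr studied these spaces by means of holomorphic
two-forms \cite{dJS}, which come from the Hodge structure of $X$ and have no
counterpart for $n\geq 5$. For $n\geq5$ one is thus led to ask:

\begin{itemize}
\item Is the Fano variety $F(X)$ stably rational?
\item Is $R_e(X)$ stably rational for at least some values of $e$?
\item Is every one-cycle on $X$, over every extension of $\CC$, constant?
\end{itemize}

We show that for a very general cubic all three answers are negative in the
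first two dimensions where the questions arise.

\begin{thmA}
Let $X$ be a very general complex cubic hypersurface of dimension $5$ or
$6$. Then:
\begin{enumerate}
\item The class of the generic line in $\CH_1(X_{\CC(F(X))})$ is not
constant.
\item For every $e\geq 1$, no smooth projective model of $R_e(X)$ has a
decomposition of the diagonal. In particular $F(X)$ and all the spaces
$R_e(X)$ are neither stably rational nor retract rational.
\end{enumerate}
\end{thmA}

Theorem A is deduced from a statement which holds in every dimension.

\begin{thmB}
Let $n\geq 4$. Assume that some smooth complete intersection of a quadric
and a cubic in $\PP^n_\CC$ has no decomposition of the diagonal. Then both
conclusions of Theorem A hold for very general cubics of dimension $n$.
\end{thmB}

The hypothesis is known for $n=5$ by work of Hassett and Tschinkel
\cite{HT}. For $n=6$ it is a theorem of Skauli \cite{Ska}, which builds on a
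degeneration of Nicaise and Ottem \cite{NO} and on the quadric surface
bundle of Hassett, Pirutka and Tschinkel \cite{HPT}.

Our argument is short, and runs as follows. A cubic $X_0$ with a node is
rational, so its zero-cycles carry no obstruction. However, projecting from
the node identifies the resolution of $X_0$ with the blow-up of $\PP^n$
along the intersection $Y$ of a quadric and a cubic, so the one-cycles of
$X_0$ remember the zero-cycles of $Y$. The lines of $X_0$ that avoid the
node project to secants of $Y$. This description is classical: see
\cite{CG} for threefolds and \cite{Has} for fourfolds. We apply it to the
secant joining the generic point of $Y$ to a constant point, and obtain a
line whose class is not constant (Section \ref{sec:nodal}). This line
deforms along with the cubic, which gives the first assertion (Section
\ref{sec:line}).

The specialization thus takes place in the Chow group of the cubic, and we
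never need to degenerate $R_e(X)$ or to understand its singularities. To
pass from lines to curves of degree $e$ it is enough to exhibit one smooth
point of $R_e(X)$, over some field, whose curve has a nonconstant class. We
do this in Section \ref{sec:curves} using a residual conic.

We do not prove anything unconditional for $n\geq 7$. This case is briefly
discussed in Section \ref{sec:higher}.

\subsection*{Notation}
All fields have characteristic zero, $k$ is algebraically closed, and
varieties are integral. Chow groups have integral coefficients. A complex
cubic is \emph{very general} if it has an equation whose coefficients are
algebraically independent over $\QQ$.

For a field $L$ we write $\Pu{L}=\bigcup_{m\geq 1}L((t^{1/m}))$. We set
$K=\Pu{\CC}$. This field is algebraically closed and has the cardinality of
the continuum, so it is abstractly isomorphic to $\CC$.

\section{Preliminaries}

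\subsection{Constant cycles and specialization}

We start from the standard properties of decompositions of the diagonal.

\begin{prop}[{\cite[Lemma 1.3]{ACP}, \cite[\S 1]{CP}}]\label{prop:dec}
Let $S$ be a smooth projective variety over $k$. Then $S$ has a
decomposition of the diagonal if and only if every class in $\CH_0(S_L)$ is
constant, for every $L/k$. This property is a birational invariant of smooth
projective varieties, and it holds when $S$ is retract rational.
\end{prop}

Let $A$ be a discrete valuation ring with fraction field $M$ and residue
field $\kappa$, and let $\Xcal$ be a projective $A$-scheme. By
\cite[\S 20.3]{Ful} there are specialization homomorphisms
\[
\spe:\CH_i(\Xcal_M)\longrightarrow\CH_i(\Xcal_\kappa).
\]
If $\Ccal$ is proper and flat over $A$, of pure relative dimension $i$, and
$f:\Ccal\to\Xcal$ is an $A$-morphism, then
$\spe(f_*[\Ccal_M])=f_*[\Ccal_\kappa]$. The following consequence is the
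mechanism behind the degeneration method of \cite{Voi,CP}.

\begin{lm}\label{lm:spec}
Let $\Xcal$ be a projective scheme over $\CC[[t]]$ with special fibre $X_0$,
let $L/\CC$ be a field extension and let $\Ccal\subset\Xcal_{L[[t]]}$ be a
closed subscheme, flat of pure relative dimension $i$ over $L[[t]]$. Assume
that the class of $\Ccal_{\Pu{L}}$ lies in the image of
\[
\CH_i(\Xcal_K)\longrightarrow\CH_i(\Xcal_{\Pu{L}}).
\]
Then the class of the special fibre $C_0$ of $\Ccal$ is constant in
$\CH_i(X_{0,L})$.
\end{lm}
\begin{proof}
Chow groups commute with increasing unions of base fields. Hence there are
an integer $m$ and a class $\gamma$ defined over $\CC((t^{1/m}))$ which
becomes equal to the class of $\Ccal$ over $L((t^{1/m}))$. Specialization
commutes with the extension $\CC[[t^{1/m}]]\subset L[[t^{1/m}]]$, as one
sees by applying the formula above to the closure of a subvariety. Thus
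$[C_0]=\spe(\gamma)_L$.
\end{proof}

Now let $X$ be a smooth projective variety over $k$. By a \emph{family of
curves on $X$} over a variety $S$ we mean a proper flat morphism
$\pi:\Ccal\to S$ of pure relative dimension one, together with a morphism
$f:\Ccal\to X$. A point $s\in S(L)$ gives a class
\[
c(s)=f_*[\Ccal_s]\in\CH_1(X_L).
\]

\begin{lm}\label{lm:family}
Consider a family of curves on $X$ over a smooth quasi-projective variety
$S$, with generic point $\eta\in S(k(S))$. Assume that one of the following
holds:
\begin{enumerate}
\item A smooth projective model of $S$ has a decomposition of the diagonal.
\item The class $c(\eta)$ is constant.
\end{enumerate}
Then $c(s)$ is constant for every $L/k$ and every $s\in S(L)$.
\end{lm}
\begin{proof}
In the first case, pick a smooth projective compactification $\overline{S}$
of $S$, and let $\Gamma$ be the closure in $\overline{S}\times X$ of the
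cycle $(\pi,f)_*[\Ccal]$. It induces homomorphisms
\[
\Gamma_*:\CH_0(\overline{S}_L)\longrightarrow\CH_1(X_L)
\]
which commute with field extensions, so they preserve constant classes. For
$s\in S(L)$ we have $\Gamma_*[s]=c(s)$, because $\pi$ is flat and the Gysin
map of $s$ commutes with proper pushforward. By Proposition \ref{prop:dec}
the class $[s]$ is constant, and we are done.

In the second case write $c(\eta)=\gamma_{k(S)}$ with $\gamma\in\CH_1(X)$.
It suffices to show that $c(p)=\gamma_{k(p)}$ for every scheme-theoretic
point $p$ of $S$. We use induction on the codimension of $p$. If
$p\neq\eta$, the quotient of $\OO_{S,p}$ by all but one of the elements of a
regular system of parameters is a discrete valuation ring $A$. Its residue
field is $k(p)$, and its fraction field is $k(p')$ for a point $p'$ of
smaller codimension. Specializing in $X_A$ we get
\[
c(p)=\spe(c(p'))=\spe(\gamma_{k(p')})=\gamma_{k(p)}.\qedhere
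\]
\end{proof}

\subsection{Rational curves on cubics}

The next Lemma is well known, see \cite{AK}.

\begin{lm}\label{lm:unobstructed}
Let $X\subset\PP^{n+1}$ be a cubic hypersurface over a field, and let $\ell$
be a line contained in its smooth locus. Then $H^1(\ell,N_{\ell/X})=0$.
\end{lm}
\begin{proof}
The bundle $N_{\ell/X}$ is the kernel of a surjection
$\OO(1)^{\oplus n}\to\OO(3)$. Thus it is a sum of $n-1$ line bundles of
degree at most $1$, and its degree is $n-3$. This forces each summand to
have degree at least $-1$.
\end{proof}

For a smooth complex cubic $X$, we define $R_e(X)$ as the coarse moduli
space of stable maps of genus zero and degree $e$ to $X$, with its reduced
structure.

\begin{thm}[\cite{CS}]\label{thm:CS}
If $X$ has dimension at least $4$, then $R_e(X)$ is irreducible for every
$e\geq 1$.
\end{thm}

Let $R_e^{\circ}(X)\subset R_e(X)$ be the open subset of the stable maps
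$f:C\to X$ which have no nontrivial automorphism and satisfy
$H^1(C,f^*T_X)=0$. It is smooth and it carries a universal family, which is
a family of curves on $X$ in our sense.

\subsection{Intersections of a quadric and a cubic}

We will use the following two results.

\begin{thm}\label{thm:input}
Over $\CC$, there exist:
\begin{enumerate}
\item A smooth cubic threefold with no decomposition of the diagonal
\cite{EGS}.
\item A smooth complete intersection of a quadric and a cubic in $\PP^6$
with no decomposition of the diagonal \cite{Ska}.
\end{enumerate}
\end{thm}

The analogue of the second statement in $\PP^5$ is due to Hassett and
Tschinkel \cite{HT}. As their main theorem is phrased in terms of stable
rationality, we include a quick derivation of the form we need from the
first statement.

\begin{prop}\label{prop:threefold}
There is a smooth complete intersection of a quadric and a cubic in
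$\PP^5_\CC$ with no decomposition of the diagonal.
\end{prop}
\begin{proof}
Let $T=\{x_5=c=0\}\subset\PP^5$ be a cubic threefold as in Theorem
\ref{thm:input}, with coordinates chosen so that $S=T\cap\{x_4=0\}$ is a
smooth cubic surface. For a general quadratic form $q'$ and a general cubic
form $c'$, the $\CC[[t]]$-scheme
\[
\Ycal=\{x_4x_5+tq'=c+tc'=0\}
\]
has smooth generic fibre. Its special fibre $Y_0$ contains
$T\smallsetminus S$ as the open subset $\{x_4\neq 0\}$, and $\Ycal$ is
smooth over $\CC[[t]]$ along this subset. Set $L=\CC(T)$. By Hensel's lemma
the generic point of $T$ lifts to an $L[[t]]$-point of $\Ycal$.

Suppose that $\Ycal_K$ has a decomposition of the diagonal. By Proposition
\ref{prop:dec} and Lemma \ref{lm:spec}, the generic point of $T$ has
constant class in $\CH_0(Y_{0,L})$, and hence in
$\CH_0((T\smallsetminus S)_L)$. By the localization sequence, $\delta_T$ is
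then the sum of a constant class and a class coming from $\CH_0(S_L)$. The
latter is constant too, since $S$ is rational. This contradicts the choice
of $T$. We conclude by transporting $\Ycal_K$ along an isomorphism
$K\simeq\CC$.
\end{proof}

\section{One-cycles on a singular cubic}\label{sec:nodal}

In this Section $n\geq 4$, and $Y=\{q=c=0\}\subset\PP^n_\CC$ is a smooth
complete intersection, where $q$ and $c$ are forms of degree $2$ and $3$ in
$x_1,\ldots,x_{n+1}$. We write $Q=\{q=0\}$, and we consider the cubic
hypersurface
\[
X_0=\{x_0q+c=0\}\subset\PP^{n+1},
\]
which is singular at $o=(1:0:\ldots:0)$.

Let $\widetilde{X}\to\PP^n$ be the blow-up of $Y$. We denote by
$j:E\to\widetilde{X}$ the inclusion of the exceptional divisor and by
$p:E\to Y$ the projection. The strict transform $\widetilde{Q}$ of $Q$ is
isomorphic to $Q$, because $Y$ is a Cartier divisor on $Q$. The cubic forms
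$c,x_1q,\ldots,x_{n+1}q$ generate the ideal sheaf of $Y$, so they define a
morphism
\[
\varphi=(-c:x_1q:\ldots:x_{n+1}q):\widetilde{X}\longrightarrow X_0.
\]

\begin{lm}\label{lm:iso}
The morphism $\varphi$ restricts to an isomorphism
$\widetilde{X}\smallsetminus\widetilde{Q}\simeq X_0\smallsetminus\{o\}$. In
particular $X_0$ is smooth away from $o$.
\end{lm}
\begin{proof}
Both sides are schemes over $\PP^n$, the second one through the projection
from $o$. Let $B$ be the coordinate ring of a chart $\{x_i=1\}$ of $\PP^n$.
As $Y$ is a complete intersection, the blow-up is given over this chart by
the equation $uq+vc=0$ in $\PP^1_B$, and $\widetilde{Q}$ is given by $v=0$.
So both sides restrict to the spectrum of $B[x_0]/(x_0q+c)$, and $\varphi$
identifies $x_0$ with $u/v$.
\end{proof}

For a complex scheme $Z$ and an extension $L/\CC$, let
$\overline{\CH}_i(Z_L)$ be the quotient of $\CH_i(Z_L)$ by the subgroup of
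constant classes.

\begin{prop}\label{prop:lambda}
For every $L/\CC$ there is a homomorphism
\[
\lambda:\overline{\CH}_1(X_{0,L})\longrightarrow\overline{\CH}_0(Y_L)
\]
such that $\lambda(\varphi_*\gamma)=p_*j^*\gamma$ for all
$\gamma\in\CH_1(\widetilde{X}_L)$.
\end{prop}
\begin{proof}
Removing a point does not change the group $\CH_1$. Thus Lemma \ref{lm:iso}
and the localization sequence give an exact sequence
\[
\CH_1(\widetilde{Q}_L)\longrightarrow\CH_1(\widetilde{X}_L)
\xrightarrow{\ \varphi_*\ }\CH_1(X_{0,L})\longrightarrow 0,
\]
and likewise over $\CC$. A complex quadric of any rank has a cellular
decomposition, so all the classes on $\widetilde{Q}_L$ are constant
\cite[Example 1.9.1]{Ful}. It follows that $\varphi_*$ induces an
isomorphism
\[
\overline{\CH}_1(\widetilde{X}_L)\simeq\overline{\CH}_1(X_{0,L}).
\]
The homomorphism $p_*j^*$ commutes with field extensions, so it sends
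constant classes to constant classes, and it induces the desired map.
\end{proof}

We can now construct the line we are looking for.

\begin{prop}\label{prop:secant}
Let $L=\CC(Y)$. There is a line $\ell_0\subset X_{0,L}$, contained in the
smooth locus, such that $\lambda([\ell_0])=\delta_Y$. In particular, if $Y$
has no decomposition of the diagonal then the class of $\ell_0$ is not
constant.
\end{prop}
\begin{proof}
Let $\xi\in L^{n+1}$ represent the generic point of $Y$, and let
$y\in\CC^{n+1}$ represent any complex point of $Y$. Both $q$ and $c$ vanish
at $\xi$ and at $y$, so
\[
q(u\xi+vy)=b\,uv,\qquad c(u\xi+vy)=uv\,(c_1u+c_2v)
\]
for some $b,c_1,c_2\in L$. Here $b$ is the value at $\xi$ of the linear form
$dq_y$. This form is nonzero because $Y$ is smooth at $y$, and $Y$ is not
contained in a hyperplane. Hence $b\neq 0$.

Consider the secant $\sigma:\PP^1_L\to\PP^n_L$ given by
$(u:v)\mapsto[u\xi+vy]$. As $b\neq 0$, the scheme-theoretic preimage of $Y$
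is the reduced divisor $\{uv=0\}$. So $\sigma$ lifts to a closed immersion
$\widetilde{\sigma}:\PP^1_L\to\widetilde{X}_L$ with
$\widetilde{\sigma}^*E=\{uv=0\}$, and
\[
p_*j^*\widetilde{\sigma}_*[\PP^1_L]=\delta_Y+[y].
\]
On the other hand, removing the common factor $uv$ we find
\[
\varphi\circ\widetilde{\sigma}(u:v)=\bigl(-(c_1u+c_2v):b\,(u\xi+vy)\bigr).
\]
As $\xi$ and $y$ are linearly independent, this is a linear embedding whose
image $\ell_0$ does not contain $o$. By Proposition \ref{prop:lambda} we
have $\lambda([\ell_0])=\delta_Y+[y]$, and $[y]$ is constant.
\end{proof}

\section{The class of the generic line}\label{sec:line}

We now smooth the cubic $X_0$, carrying the line $\ell_0$ along.

\begin{thm}\label{thm:line}
Let $n\geq 4$, and assume that there is a smooth complete intersection
$Y\subset\PP^n_\CC$ of a quadric and a cubic with no decomposition of the
diagonal. Then the generic line of a very general cubic hypersurface $X$ of
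dimension $n$ has nonconstant class.
\end{thm}
\begin{proof}
We keep the notation of Section \ref{sec:nodal}. Choose a cubic form $g$ in
$x_0,\ldots,x_{n+1}$ whose coefficients are complex numbers, algebraically
independent over the field generated by the coefficients of $q$ and $c$. Set
\[
\Xcal=\{x_0q+c+tg=0\}\subset\PP^{n+1}_{\CC[[t]]}.
\]
The coefficients of this equation are elements of $K$ which are
algebraically independent over $\QQ$. Completing them, and the coefficients
of $X$, to transcendence bases of $K$ and $\CC$, we find an isomorphism
$K\simeq\CC$ which carries $\Xcal_K$ to $X$. It is therefore enough to prove
the statement for the cubic $\Xcal_K$ over the algebraically closed field
$K$.

Suppose that the generic line of $\Xcal_K$ has constant class. The variety
$F(\Xcal_K)$ is smooth and irreducible, so by the second case of Lemma
\ref{lm:family} every line on $\Xcal_K$, over every extension of $K$, has
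constant class.

Let $L=\CC(Y)$ and let $\ell_0\subset X_{0,L}$ be the line of Proposition
\ref{prop:secant}. The scheme $\Xcal$ is smooth over $\CC[[t]]$ along
$\ell_0$. By Lemma \ref{lm:unobstructed} the relative Hilbert scheme of
lines of $\Xcal$ is then smooth over $\CC[[t]]$ at the $L$-point defined by
$\ell_0$. By Hensel's lemma there is a family of lines
$\Ccal\subset\Xcal_{L[[t]]}$ with special fibre $\ell_0$.

As $\Pu{L}$ is an extension of $K$, the class of the line $\Ccal_{\Pu{L}}$
comes from $\CH_1(\Xcal_K)$. Lemma \ref{lm:spec} shows that the class of
$\ell_0$ is constant, contradicting Proposition \ref{prop:secant}.
\end{proof}

Applying the first case of Lemma \ref{lm:family} to the universal line, we
obtain the result for $e=1$.

\begin{cor}\label{cor:lines}
Under the hypotheses of Theorem \ref{thm:line}, the variety $F(X)$ has no
decomposition of the diagonal.
\end{cor}

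\begin{rmk}
For $n\geq 5$ the variety $F(X)$ is rationally connected, so over an
algebraically closed field any two lines on $X$ are rationally equivalent.
Hence the difference between the generic line and a complex line is a
torsion class, and Theorem \ref{thm:line} shows that it is nonzero. No such
class exists over $\CC$ itself: the group $\CH_1(X)$ is generated by lines
\cite{She}, so it is isomorphic to $\ZZ$.
\end{rmk}

\section{Rational curves of higher degree}\label{sec:curves}

In this Section $X$ is any smooth complex cubic hypersurface of dimension
$n\geq 4$. We set $L=\CC(F(X))$ and we let $\ell\subset X_L$ be the generic
line.

The most obvious stable maps of degree $e$ attached to $\ell$ are its covers
of degree $e$. These are not good enough for us, as multiplication by $e$
may kill the torsion class we have found. We use a residual conic instead.

\begin{prop}\label{prop:conic}
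For every $e\geq 2$ there is a point $s\in R_e^{\circ}(X)(L)$ such that the
class $c(s)+[\ell]$ is constant.
\end{prop}
\begin{proof}
Recall that a morphism $f:\PP^1\to X$ is free if $f^*T_X$ is globally
generated. The nonfree morphisms of degree at most two form a scheme of
finite type, whose evaluation map to $X$ is not dominant
\cite[II.3.10, II.3.11]{Kol}. Thus there is a dense open subset $U\subset X$
such that, over any extension of $\CC$, all the lines and smooth conics
meeting $U$ are free.

Fix a point $x\in U(\CC)$. The lines of $X$ through $x$ are parametrized by
the common zeros of three forms on $\PP^n$, so such lines exist. As they are
free, they form a family of dimension $n-3\geq 1$, and their union $W$ has
dimension at most $n-2$. A general free line avoids a given closed subset of
codimension two \cite[II.3.7]{Kol}, so $\ell\cap W_L=\emptyset$.

In particular $x\notin\ell$. Let $\Pi$ be the plane spanned by $x$ and
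$\ell$. Every line of $\Pi$ through $x$ meets $\ell$, so none of these
lines, even over an algebraic closure of $L$, is contained in $X$. It
follows that $\Pi\not\subset X_L$, and that
\[
\Pi\cap X_L=\ell+C,
\]
where $C$ is a conic passing through $x$ which contains no line through $x$.
Hence $C$ is smooth. It has the rational point $x$, so it is isomorphic to
$\PP^1_L$, and it is free. If $h$ is the hyperplane class we have
\[
[C]+[\ell]=h^{n-1}.
\]

Next, we pick pairwise distinct complex lines $m_1,\ldots,m_{e-2}$ on $X$ as
follows. The line $m_1$ passes through $z_1=x$. Having chosen $m_i$ through
$z_i\in U$, we take a point $z_{i+1}\neq z_i$ of $m_i\cap U$ and a new line
$m_{i+1}$ through it. This is possible since infinitely many lines pass
through each point of $U$. All these lines are free.

Let $D$ be the chain of smooth rational curves obtained by gluing $C$ to
$m_1$ at $z_1$ and $m_i$ to $m_{i+1}$ at $z_{i+1}$. When $e=2$ we simply
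take $D=C$. The natural morphism $f:D\to X_L$ is a stable map of genus zero
and degree $e$. It embeds each component, and different components have
different images, so it has no nontrivial automorphism. The restriction of
$f^*T_X$ to each component is a sum of line bundles of nonnegative degree,
so its first cohomology group vanishes even after twisting by $\OO(-1)$.
Removing the components one at a time from the end of the chain, we get
$H^1(D,f^*T_X)=0$. So $f$ defines a point $s\in R_e^{\circ}(X)(L)$, and
\[
c(s)+[\ell]=h^{n-1}+[m_1]+\ldots+[m_{e-2}]
\]
is constant.
\end{proof}

We have all the ingredients for the two main results.

\begin{proof}[Proof of Theorem B]
The first assertion is Theorem \ref{thm:line}, and the second one for $e=1$
is Corollary \ref{cor:lines}. Let $e\geq 2$. By Proposition \ref{prop:conic}
the open subset $R_e^{\circ}(X)$ is not empty, so by Theorem \ref{thm:CS} it
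is a smooth variety birational to $R_e(X)$. By Proposition \ref{prop:conic}
and Theorem \ref{thm:line} it has a point $s$ such that $c(s)$ is not
constant. Then the first case of Lemma \ref{lm:family} shows that no smooth
projective model of $R_e(X)$ has a decomposition of the diagonal. By
Proposition \ref{prop:dec} the variety $R_e(X)$ is not retract rational, and
in particular it is not stably rational.
\end{proof}

\begin{proof}[Proof of Theorem A]
The hypothesis of Theorem B holds for $n=5$ by Proposition
\ref{prop:threefold}, and for $n=6$ by the second point of Theorem
\ref{thm:input}.
\end{proof}

\section{The case of higher dimension}\label{sec:higher}

We end with some comments on what is left out. No upper bound on $n$ was
used in Sections \ref{sec:nodal}, \ref{sec:line} and \ref{sec:curves}. The
restriction to $n\leq 6$ in Theorem A comes only from the results on
intersections of a quadric and a cubic that we quote, and any further
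example of dimension $m$ with no decomposition of the diagonal extends
Theorem A to cubics of dimension $m+2$.

The results on quartics in \cite{BBPZ} do not directly provide such
examples. An intersection of a quadric and a cubic with a node is birational
to a quartic hypersurface, but the equation of this quartic has the form
$lc-qq'$, with $l$ linear and $q,q'$ quadratic. In large dimension it is
singular in codimension three, so it is far from being very general.

Note also that Theorem A says nothing about the stable rationality of the
cubic $X$ itself, which is related to zero-cycles rather than one-cycles.
Two questions seem natural to us:

\begin{itemize}
\item Is the class of the generic line nonconstant on very general cubics of
every dimension?
\item What is the exact order of the difference between the generic line and
a complex line on a very general cubic fivefold or sixfold?
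\end{itemize}

\end{document}
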